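\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\rmd{\mathrm{d}}
\def\vol{\mathrm{vol}}
\def\SO{\mathrm{SO}}
\def\cw{\curlywedge}
\def\st{\mathsf{t}}
\def\nc{\mathrm{nc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{De Sitter vacua of type IIA orientifolds\\ on SU(2)-structure manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the gaugings and the potential of the $N=2$ supergravity that describes type IIA $O6$ orientifolds on SU(2)-structure manifolds. We do not assume an integrable almost-product structure, and we include all fluxes and the Romans mass. In the integrable case every critical point is Minkowski and no minimum is isolated. In the non-integrable case we find tree-level de Sitter minima with arbitrarily small cosmological constant in which every physical scalar is massive. These are vacua of the four-dimensional theory, and we do not construct a compact manifold with the required torsion. For group manifolds we prove that two intersecting sets of $O6/D6$ sources admit no de Sitter solution unless the Lie algebra is perfect. This excludes all solvmanifolds.
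\end{abstract}

\section{Introduction}

Type IIA string theory on a six-manifold with SU(2)-structure gives rise to $N=4$ gauged supergravity \cite{DLMST,KMT}. Danckaert and Louis \cite{DL} showed that an $O6$ projection leaves an $N=2$ theory with scalar manifold
\begin{equation}\label{M}
\frac{\mathrm{SU}(1,1)}{\mathrm{U}(1)}\times
\frac{\SO(2,n_+)}{\SO(2)\times\SO(n_+)}\times
\frac{\SO(4,n_-)}{\SO(4)\times\SO(n_-)}\ ,
\end{equation}
where $n_\pm$ counts even and odd two-forms. They computed its gaugings for an integrable almost-product structure without flux, and left moduli stabilization open. Non-integrable torsion was later included in type IIA without flux \cite{KMT} and in M-theory with flux \cite{Triendl}. Neither reduction has orientifold planes or a Romans mass.

These two ingredients, together with negative curvature, are what a tree-level de Sitter vacuum calls for \cite{HKTT,Silverstein,HSUV}. In $N=1$ orientifolds they lead to de Sitter critical points with tachyons \cite{CKKLWZ,FPRW}, and the same happens for type IIB on SU(2)-structure manifolds \cite{CWZ}. Kaluza-Klein monopoles enlarge the set of $N=1$ solutions \cite{BDD}. With eight supercharges, no classical de Sitter solution is expected at all. This is Conjecture 4 of \cite{AHM}, which rules out solutions with only two intersecting sets of sources and is listed as open in \cite{Andriot}. Some $N=2$ supergravities do have stable de Sitter vacua \cite{FTV,CSS}, but these were not obtained by compactification.

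In this paper we drop the integrability assumption of \cite{DL} and add all fluxes. We obtain three results.

First, the resulting theory is an $N=2$ supergravity with electric and magnetic gaugings. Its quadratic constraints are exactly the ten-dimensional Bianchi identities other than the $O6$ tadpole condition.

Second, for every odd $n_+\geq3$ and even $n_-\geq4$ it has vacua with
\begin{equation}\label{main}
V>0\ ,\qquad m^2>0\quad\text{for every scalar that is not a Goldstone boson,}
\end{equation}
and $V$ can be made arbitrarily small. To our knowledge, such vacua have not been found before in an $N=2$ theory obtained from a tree-level type II reduction with only torsion, fluxes and $O6/D6$ sources. Non-integrability is necessary for them.

Third, on a group manifold with two sets of $O6/D6$ sources, a de Sitter solution requires a perfect Lie algebra, $\mathfrak g=[\mathfrak g,\mathfrak g]$. This proves the conjecture of \cite{AHM} for these sources on all other algebras.

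The first two results rest on the same finite-mode ansatz as \cite{DL,KMT}, with smeared sources and no open-string moduli. The third concerns the smeared ten-dimensional equations and needs no assumption about light modes.

Section \ref{sec:theory} sets up the effective theory. Section \ref{sec:vacua} studies its vacua, first in the integrable case, then in general, and finally on group manifolds. We conclude in section \ref{sec:concl}. The scalar curvature is derived in appendix \ref{app:R}, and appendix \ref{app:V} compares the potential with $N=2$ supergravity.

\section{Orientifolds with general torsion and flux}\label{sec:theory}

\subsection{Torsion and fluxes}

We use the modes of \cite{DL}. These are an odd one-form $v=K^1$, an even one-form $u=K^2$, and a space $E=E_+\oplus E_-$ of even and odd two-forms with
\begin{equation}
\omega\wedge\omega'=\ip{\omega}{\omega'}\,\vol_4\ .
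\end{equation}
For $n_++n_->6$ this relation is understood under the integral, as it is on K3. The signatures of $E_+$ and $E_-$ are $(1,n_+-1)$ and $(2,n_--2)$.

The metric selects orthonormal self-dual forms $\xi^1,\xi^2\in E_-$ and $\xi^3\in E_+$. We orient them so that $\xi^1-i\xi^2$ has type $(2,0)$ with respect to $\xi^3$. The self-dual and anti-self-dual parts of $x\in E$ are $x_\parallel$ and $x_\perp$. We write $x\cdot y=\ip{x}{*y}$ and $|x|^2=x\cdot x$ for the positive product.

The general torsion of \cite{KMT} is reduced by the projection to
\begin{equation}\label{torsion}
\rmd u=a\ ,\qquad \rmd v=\theta\,v\wedge u+b\ ,\qquad
\rmd\omega=v\wedge T_1\omega+u\wedge D_2\omega\ ,
\end{equation}
where $a\in E_+$, $b\in E_-$ and $D_2=T_2+\tfrac12\theta$. Both $T_i$ lie in $\mathfrak{so}(E)$. The map $T_1$ exchanges $E_+$ and $E_-$, while $T_2$ preserves them. The almost-product structure is integrable precisely when $a=b=0$. The condition $\rmd^2=0$ gives
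\begin{equation}\label{BI1}
T_1a=D_2a=0\ ,\qquad T_1b=\theta a\ ,\qquad D_2b=-\theta b\ ,\qquad [T_2,T_1]=\theta T_1\ .
\end{equation}

The fluxes that survive the projection are
\begin{equation}
\begin{aligned}
H&=v\wedge h+u\wedge k\ ,\\
F&=m+(f\,v\wedge u+\varphi)+(e\,\vol_4+v\wedge u\wedge\varepsilon)+e_0\,v\wedge u\wedge\vol_4\ ,
\end{aligned}
\end{equation}
with $h\in E_+$ and $k,\varphi,\varepsilon\in E_-$. Here $m$ is the Romans mass, and $e_0$ is dual to a space-filling four-form flux. The sources that preserve $N=2$ wrap $u$ and an even two-cycle. With $\rmd_H=\rmd-H\wedge$, the Bianchi identities are therefore $\rmd H=0$ and $\rmd_HF=-v\wedge Q$ with $Q\in E_+$. In components,
\begin{gather}
(T_2-\tfrac12\theta)h=T_1k\ ,\qquad mk=fb+D_2\varphi\ ,\qquad
\theta e+\ip{b}{\varepsilon}=\ip{k}{\varphi}\ ,\label{BI2}\\
Q=mh+fa-T_1\varphi\ .\label{Q}
\end{gather}
We call the torsion and flux parameters the \emph{data}.

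\subsection{The potential}

As in \cite{DGR}, we evaluate everything at a base point with unit radii, $g_s=1$ and vanishing axions. Other points of \eqref{M} are reached by transforming the data.

At the base point, $U=2V$ is the sum of minus the scalar curvature, the flux energies and the tension of the sources. The curvature is computed in appendix \ref{app:R}. The tension of calibrated sources is the tadpole paired with the calibration form \cite{DGKT}, whose relevant component is $\sqrt2\,u\wedge\xi^3$. Thus
\begin{equation}\label{U}
U=\tfrac12\big(|a|^2+|b|^2+|h|^2+|k|^2+|F|^2\big)+\Sigma_1+\Sigma_2+X-\sqrt2\,\ip{Q}{\xi^3}\ ,
\end{equation}
where $|F|^2=m^2+f^2+|\varphi|^2+|\varepsilon|^2+e^2+e_0^2$ and
\begin{equation}\label{SX}
\begin{gathered}
\Sigma_1=\sum_x|(T_1\xi^x)_\perp|^2\ ,\qquad
\Sigma_2=\sum_x|(T_2\xi^x)_\perp|^2+\tfrac54\theta^2\ ,\\
X=-\sqrt2\,\epsilon_{xyz}\big(\ip{a}{\xi^x}\ip{\xi^z}{T_2\xi^y}+\ip{b}{\xi^x}\ip{\xi^z}{T_1\xi^y}\big)\ .
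\end{gathered}
\end{equation}
A net $O6$ charge corresponds to $\ip{Q}{\xi^3}>0$.

There are three kinds of transformations. Moving the $\xi^x$ is equivalent to acting on the data with $\SO(E_+)\times\SO(E_-)$, and we call this a boost.

Next, consider the axion shifts $\delta B=\beta\,v\wedge u+\chi$ and $\delta C=c\,v+u\wedge\omega+v\wedge\psi$, with $\omega\in E_+$ and $\chi,\psi\in E_-$. They act by $\delta H=\rmd\delta B$ and $\delta F=\delta B\wedge F+\rmd_H\delta C$, that is
\begin{equation}\label{shift}
\begin{aligned}
\delta h&=-\beta a+T_1\chi\ ,\qquad \delta k=\beta b+D_2\chi\ ,\\
\delta f&=m\beta+\theta c\ ,\qquad\quad\ \delta\varphi=m\chi+cb\ ,\\
\delta\varepsilon&=\beta\varphi+f\chi+ck+T_1\omega+(\tfrac12\theta-T_2)\psi\ ,\\
\delta e&=\ip{\chi}{\varphi}+\ip{a}{\omega}+\ip{b}{\psi}\ ,\\
\delta e_0&=\beta e+\ip{\chi}{\varepsilon}-\ip{h}{\omega}+\ip{k}{\psi}\ .
\end{aligned}
\end{equation}
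They leave $Q$ invariant. The remaining axion $\gamma$, defined by $C_5\propto\gamma\,v\wedge\vol_4$, does not enter $U$.

Finally, let $L_u,L_v,L$ be the length scales of $u$, $v$ and the other four directions, and define
\begin{equation}
y_1=L_uL_v\ ,\qquad y_2=L_uL^2/g_s\ ,\qquad y_3=L_vL^4/g_s\ ,\qquad y_4=L_v/g_s\ .
\end{equation}
Including the Weyl factor $g_s^2/(L_uL_vL^4)$, each datum is multiplied by $\prod_iy_i^{w_i/2}$, with
\begin{equation}\label{weights}
\begin{array}{l|l@{\qquad}l|l}
a,\,h&(\pm1,0,-2,0)&e,\,e_0&(\pm1,-2,-2,0)\\
b,\,k&(\pm1,-2,-1,1)&T_1&(-1,0,-1,-1)\\
m,\,f&(\pm1,-2,0,-2)&T_2,\,\theta&(-1,-2,0,0)\\
\varphi,\,\varepsilon&(\pm1,-2,-1,-1)&&
\end{array}
\end{equation}
The upper sign belongs to the first entry of a pair.

\subsection{Gaugings}

Torsion and flux leave the sigma model \eqref{M} unchanged and only make its derivatives covariant. The vector multiplet scalars are $s=\beta+iy_1$ and $z=\omega+i\sqrt2\,y_2\,\xi^3$.

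The hypermultiplet isometries act on $\mathbb R^{2,2}\oplus E_-$. We choose null vectors $\ell_i,\ell^i\in\mathbb R^{2,2}$ with $\ip{\ell_i}{\ell^j}=\delta_i^j$. We write $\cw$ for the exterior product on this space and on $E$, and let bivectors act by $(x\cw y)w=x\ip{y}{w}-y\ip{x}{w}$. Define
\begin{equation}
\begin{aligned}
\st(\gamma,\mu,\rho,\chi)&=\gamma\,\ell_2\cw\ell_1+\mu\,\ell_1\cw\ell^2+\ell_1\cw\rho+\ell_2\cw\chi\ ,\\
\Delta&=\tfrac12(\ell_2\cw\ell^2-\ell_1\cw\ell^1)\ .
\end{aligned}
\end{equation}
The first generates $\delta C=-v\wedge(\mu+\rho+\gamma\,\vol_4)$ and $\delta B=\chi$. The second rescales $y_4$. Their commutators are
\begin{equation}\label{comm}
\begin{aligned}
{}[\st(\gamma,\mu,\rho,\chi),\st(\gamma',\mu',\rho',\chi')]&=\st\big(\ip{\chi'}{\rho}-\ip{\chi}{\rho'},\,0,\,\mu\chi'-\mu'\chi,\,0\big)\ ,\\
[T_2+\theta\Delta,\st(\gamma,\mu,\rho,\chi)]&=\st\big(0,\,-\theta\mu,\,(T_2-\tfrac12\theta)\rho,\,D_2\chi\big)\ .
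\end{aligned}
\end{equation}

Four ten-dimensional symmetries act on the scalars:
\begin{itemize}
\item the diffeomorphism dual to $u$, with $\delta B=\iota_uH$ and $\delta C=\iota_uF$, gauged by the Kaluza-Klein vector;
\item $\delta B=\rmd v$ with $\delta C=-v\wedge F$, gauged by $B_{1\mu}$;
\item $\delta C=-\rmd_H\omega$ with $\omega\in E_+$, gauged by the vectors in $C_3$;
\item $\delta C=\rmd_H(v\wedge u\wedge\omega)$, gauged by their magnetic duals.
\end{itemize}
Evaluating these variations with \eqref{torsion} gives the hypermultiplet generators and the vector multiplet Killing vectors
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_0&=T_2+\theta\Delta+\st(e_0,f,\varepsilon,k)\ ,&\mathsf k_0&=-\theta s\,\partial_s+(D_2z)^A\partial_A\ ,\\
\Theta_S&=\st(e,m,\varphi,b)\ ,&\mathsf k_S&=\theta\,\partial_s\ ,\\
\Theta(\omega)&=\st(-\ip{h}{\omega},0,T_1\omega,0)\ ,&\mathsf k(\omega)&=-(D_2\omega)^A\partial_A\ ,\\
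\tilde\Theta(\omega)&=\st(\ip{a}{\omega},0,0,0)\ ,&\tilde{\mathsf k}(\omega)&=0\ .
\end{aligned}
\end{equation}
The torsion $a$ is therefore a magnetic charge.

Let us check the constraints of \cite{dWST,dWvZ}. The linear constraint involves only the Killing vectors $\mathsf k$, which agree with those of \cite{DL} up to sign conventions. Contracting the generators with the holomorphic section gives
\begin{equation}
\mathcal T(s,z)=\Theta_0+s\,\Theta_S+\Theta(z)+s\,\tilde\Theta(z)\ .
\end{equation}
Closure means $[\Theta_M,\mathcal T]=\mathsf k_M\mathcal T$ for every generator. Equivalently,
\begin{equation}
\begin{aligned}
{}[\Theta_0,\Theta_S]&=-\theta\,\Theta_S\ ,&[\Theta_0,\Theta(\omega)]&=\Theta(D_2\omega)\ ,\\
[\Theta_S,\Theta(\omega)]&=\theta\,\tilde\Theta(\omega)\ ,&\tilde\Theta(D_2\omega)&=\theta\,\tilde\Theta(\omega)\ .
\end{aligned}
\end{equation}
By \eqref{comm}, the first relation is $D_2b=-\theta b$ together with the last two equations in \eqref{BI2}. The second is $[T_2,T_1]=\theta T_1$ together with the first equation in \eqref{BI2}. The third is $T_1b=\theta a$, and the fourth is $D_2a=0$. Mutual locality requires the electric generator labeled by $a$ to act only on $\gamma$, which adds $T_1a=0$.

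The quadratic constraints are thus equivalent to \eqref{BI1} and \eqref{BI2}, and they leave $Q$ free. In appendix \ref{app:V} we show that the $N=2$ potential of \eqref{Theta} equals \eqref{U}, including the tension term.

\section{Vacua}\label{sec:vacua}

\subsection{Scaling relations and the integrable case}

We first vary the $y_i$, following \cite{HKTT,FPRW}. By \eqref{weights}, stationarity along $\delta\ln y=(1,1,2,0)$, $(1,1,0,0)$, $(0,1,1,0)$, $(0,0,1,1)$ and $(0,1,1,1)$ gives, in this order,
\begin{subequations}\label{R}
\begin{align}
3U&=m^2-|h|^2-|k|^2-|\varepsilon|^2-e^2-2e_0^2\ ,\label{Ra}\\
U&=|a|^2-2\Sigma_2-|k|^2-f^2-|\varepsilon|^2-e_0^2\ ,\label{Rb}\\
4U&=2\Sigma_1-|b|^2-|k|^2-|\varphi|^2-|\varepsilon|^2-2e^2-2e_0^2\ ,\label{Rc}\\
2U&=X+2\Sigma_2+|b|^2+|k|^2\ ,\label{Rd}\\
2U&=\sqrt2\,\ip{Q}{\xi^3}-|F|^2\ .\label{Re}
\end{align}
\end{subequations}
A de Sitter critical point therefore needs
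\begin{equation}\label{nec}
m\neq0\ ,\qquad a\neq0\ ,\qquad T_1\neq0\ ,\qquad Q\neq0\ .
\end{equation}

Now let $a=b=0$, so that $X=0$. Then \eqref{Rb} gives $U\leq0$ and \eqref{Rd} gives $U\geq0$. Hence $U=0$, and $\Sigma_2$, $\theta$, $k$, $f$, $\varepsilon$ and $e_0$ all vanish. The surviving terms of \eqref{U} have a common weight under the scaling $(1,1,0,0)$, and also under $(0,0,1,1)$. So $U$ vanishes on the whole surface generated by these scalings, which are not gauge transformations because $\theta=0$.

The backgrounds of \cite{DL} thus have only Minkowski critical points and no isolated minimum, whatever fluxes are added.

\subsection{De Sitter vacua}\label{sec:dS}

Take $(n_+,n_-)=(3,4)$. Let $\zeta^1,\zeta^2\in E_+$ and $\zeta^3,\zeta^4\in E_-$ be orthonormal anti-self-dual forms. We choose the non-vanishing data to be
\begin{equation}\label{data}
\begin{gathered}
a=\alpha\,\xi^3\ ,\qquad b=\lambda\,\zeta^3\ ,\qquad h=\eta\,\xi^3\ ,\qquad m=1\ ,\qquad\varepsilon=\nu\,\zeta^4\ ,\\
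T_1\xi^j=\tfrac12\lambda\,\zeta^j\ ,\qquad T_1\zeta^j=\tfrac12\lambda\,\xi^j\ ,\qquad
T_2\xi^j=r\,\epsilon^{jl}\xi^l\ ,\qquad T_2\zeta^j=r\,\epsilon^{jl}\zeta^l\ ,
\end{gathered}
\end{equation}
where $j,l=1,2$ and
\begin{equation}
2\sqrt2\,\alpha r=\lambda^2-\delta\ .
\end{equation}
The two $T_i$ commute and annihilate $\xi^3,\zeta^3,\zeta^4$. Hence \eqref{BI1} and \eqref{BI2} hold, and $Q=\eta\,\xi^3$. At the base point $\Sigma_1=\tfrac12\lambda^2$, $\Sigma_2=0$ and $X=\delta-\lambda^2$.

We will fix $\alpha,\eta,\nu,\delta$ and then take $\lambda$ large. The rotation generated by $T_2$ preserves the data, so it is a U(1) symmetry of the potential. A critical point in the neutral fields is therefore a critical point in all fields. Its Hessian does not mix the 12 neutral scalars with the 12 charged ones.

\subsubsection{Neutral fields}

The neutral fields are the four $y_i$, the axions $\beta,c,\gamma$, the component $\omega=\omega_3\xi^3$, and the components of $\chi,\psi$ along $\zeta^3,\zeta^4$. For finite axions the fluxes are $H+\rmd B$ and $e^B\wedge(F+\rmd_HC)$. Their components are
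\begin{equation}
\begin{gathered}
h=(\eta-\beta\alpha)\xi^3\ ,\quad k=\beta b\ ,\quad f=\beta\ ,\quad\varphi=\chi+cb\ ,\quad\varepsilon=\nu\zeta^4+\beta\varphi\ ,\\
e=\alpha\omega_3+\ip{b}{\psi}+\ip{\chi}{cb+\tfrac12\chi}\ ,\qquad
e_0=\tilde e+\beta e\ ,\qquad\tilde e=\nu\ip{\chi}{\zeta^4}-\eta\omega_3\ .
\end{gathered}
\end{equation}
We use $\varphi,e,\tilde e$ as coordinates in place of $\chi$, $\omega_3$ and the $\zeta^3$ component of $\psi$. The potential is then independent of $c$, $\gamma$ and the $\zeta^4$ component of $\psi$. These three fields are Goldstone bosons, shifted by $\Theta_S$, $\tilde\Theta(\xi^3)$ and $\Theta_0$ respectively.

For the other nine fields, \eqref{U} and \eqref{weights} give the exact expression
\begin{equation}\label{Uneutral}
2U=\mathcal W+\lambda^2|\mathsf n|^2\ ,\qquad
\mathsf n=\frac{sy_4-iy_2}{y_2\sqrt{y_1y_3y_4}}\ ,
\end{equation}
where
\begin{equation}
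\begin{aligned}
\mathcal W={}&\frac{|\eta-s\alpha|^2}{y_1y_3^2}+\frac{|s|^2}{y_1y_2^2y_4^2}
+\frac{|\nu\zeta^4+s\varphi|^2}{y_1y_2^2y_3y_4}+\frac{|\tilde e+se|^2}{y_1y_2^2y_3^2}\\
&-\frac{2\sqrt2\,\eta}{y_2y_3y_4}+\frac{2\delta}{y_2y_3}
\end{aligned}
\end{equation}
does not depend on $\lambda$. The terms $\tfrac12(|b|^2+|k|^2)$, $\Sigma_1$ and the large part of $X$ have combined into a square. This is the mechanism behind the vacuum.

Let us first minimize $\mathcal W$ on the locus $\mathsf n=0$, where $\beta=0$ and $y_2=y_1y_4$. There $\varphi$, $e$ and $\tilde e$ enter only through positive squares, so they vanish at the minimum and are massive. What remains is
\begin{equation}\label{W0}
\mathcal W=\frac{\eta^2+\alpha^2y_1^2}{y_1y_3^2}+\frac1{y_1y_4^4}+\frac{\nu^2}{y_1^3y_3y_4^3}
-\frac{2\sqrt2\,\eta}{y_1y_3y_4^2}+\frac{2\delta}{y_1y_3y_4}\ .
\end{equation}
The point $y_1=y_3=y_4=1$ is stationary if
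\begin{equation}
\begin{aligned}
\alpha^2-\eta^2-1-3\nu^2+2\sqrt2\,\eta-2\delta&=0\ ,\\
-2\alpha^2-2\eta^2-\nu^2+2\sqrt2\,\eta-2\delta&=0\ ,\\
-4-3\nu^2+4\sqrt2\,\eta-2\delta&=0\ .
\end{aligned}
\end{equation}
In terms of $p=\sqrt2\,\eta$, the solution is
\begin{equation}\label{sol}
\alpha^2=\tfrac12p^2+2p-3\ ,\qquad\nu^2=p^2+3p-5\ ,\qquad2\delta=4p-4-3\nu^2\ ,
\end{equation}
and the critical value is
\begin{equation}\label{value}
\mathcal W=5-(1+p)^2\ .
\end{equation}
This vanishes at $p_0=\sqrt5-1$. With $q=\sqrt5-2$, we have $\alpha^2=\nu^2=2\delta=q$, $\eta^2=1-q$ and $p_0=1+q$ at that point. The Hessian of \eqref{W0} in $(\ln y_1,\ln y_3,\ln y_4)$ is then
\begin{equation}
\begin{pmatrix}8q&-2q&6q\\-2q&2&-4\\6q&-4&8+2q\end{pmatrix}.
\end{equation}
Its leading minors are $8q$, $4q(4-q)$ and $8q^2(3-q)$, which are all positive. By continuity, for every $p$ slightly below $p_0$ the parameters \eqref{sol} are real and we have a non-degenerate minimum with $\mathcal W>0$. We fix such a $p$.

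This minimum persists at large finite $\lambda$. Use $(\mathsf n_1,\mathsf n_2)=(\mathrm{Re}\,\mathsf n,\mathrm{Im}\,\mathsf n)$ as coordinates in place of $\beta$ and $y_2$. Call the other seven coordinates $x$, and put $\mathsf n_i=\sigma_i/\lambda^2$. The stationarity conditions of \eqref{Uneutral} become
\begin{equation}
\partial_x\mathcal W=0\ ,\qquad\partial_{\mathsf n_i}\mathcal W+2\sigma_i=0\ .
\end{equation}
At $\lambda^{-2}=0$ they are solved by the minimum just found. Their Jacobian in $(x,\sigma)$ is block triangular there, with invertible diagonal blocks $\partial_x^2\mathcal W$ and $2\cdot\mathbf1$. The implicit function theorem gives a solution for all large $\lambda$, with
\begin{equation}\label{Vvac}
2U=5-(1+p)^2+O(\lambda^{-2})>0\ .
\end{equation}
The Hessian of $2U$ is that of $\mathcal W$ plus $2\lambda^2$ on the $\mathsf n$-block. Since $\partial_x^2\mathcal W>0$, it is positive definite for large $\lambda$.

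\subsubsection{Charged fields}

The charged fields are six boost parameters $\vartheta_I$, the components of $\chi,\psi$ along $\xi^j$, and the components of $\omega$ along $\zeta^j$. Two of the boosts tilt $\xi^3$ towards $\zeta^j$, and four tilt $\xi^j$ towards $\zeta^3,\zeta^4$. The two components of $\omega$ are shifted by $\mathsf k(\zeta^j)$, so we gauge them to zero. We also choose the gauge in which the three neutral Goldstone bosons vanish.

The potential is quadratic in the data. Here $r$ grows like $\lambda^2$, all other data are $O(\lambda)$, and the neutral fields stay bounded as $\lambda\to\infty$. Up to $O(\lambda^3)$, the Hessian in the remaining ten directions therefore comes from the terms quadratic in $r$. By \eqref{SX} and \eqref{shift}, these are
\begin{equation}
\Sigma_2+\tfrac12|T_2\chi|^2+\tfrac12|T_2\psi|^2
=r^2\Big(\sum_I\vartheta_I^2+\tfrac12|\chi|^2+\tfrac12|\psi|^2\Big)
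\end{equation}
to second order in the charged fields. We have omitted powers of the $y_i$, which tend to one. This form is positive definite and of order $\lambda^4$. All ten fields are thus massive for large $\lambda$.

Of the 24 scalars, five are eaten by the five vectors and the other 19 have positive mass squared. By \eqref{Vvac}, the vacuum energy becomes arbitrarily small as $p\to p_0$ and $\lambda\to\infty$.

For larger $n_\pm$, add anti-self-dual planes to $E_+$ or $E_-$, on which $T_1=0$ and $T_2$ is a rotation with parameter $2r$. Every new scalar has U(1) charge $1$, $2$ or $3$ in absolute value, so the neutral sector is unchanged. The new components of $\omega$ are eaten, and the other new fields get masses of order $r$ by the argument above. This proves \eqref{main} for all odd $n_+\geq3$ and even $n_-\geq4$.

\subsection{Group manifolds}\label{sec:group}

Let the internal space be a unimodular Lie group, or a quotient of one, with invariant coframe $u,v,e^1,\dots,e^4$. Place smeared $O6/D6$ sources along $(u,e^1,e^2)$ and $(u,e^3,e^4)$, and let all fields be left-invariant and respect both projections. This is the class $s_{66}$ of \cite{AHM} with no further sets of branes.

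The product of the two involutions is $e^a\to-e^a$. The invariant forms are therefore exactly those of section \ref{sec:theory}, with
\begin{equation}
(n_+,n_-)=(2,4)\ ,\qquad\rmd e^a=v\wedge M_1e^a+u\wedge M_2e^a\ .
\end{equation}
Every ten-dimensional solution is a critical point of \eqref{U}. Assume that $U>0$, so that \eqref{nec} holds. We show that the Lie algebra is perfect.

Since $T_1a=0$, we can write $T_1=t\cw\tilde a$ with $0\neq t\in E_-$. Here $a=a_1+a_2$ is the decomposition along the two null lines of $E_+$, and $\tilde a=a_1-a_2$.

We will use the following observation twice. Suppose that, after an axion shift, a one-parameter group of scalings and boosts multiplies all the data by $e^{-\tau}$. Conjugating with the shift gives a curve through the critical point along which $U\propto e^{-2\tau}$. This forces $U=0$.

\subsubsection{The case $\theta\neq0$}

By \eqref{BI1}, $T_2a=-\tfrac12\theta a$, so $a$ is null and $\tilde a=\pm a$. The other constraints give
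\begin{equation}
\ip{t}{b}\neq0\ ,\qquad T_2b=-\tfrac32\theta\,b\ ,\qquad T_2t=\tfrac32\theta\,t\ .
\end{equation}
Thus $b$ and $t$ are null and span a hyperbolic plane. Its complement $E_0\subset E_-$ is also hyperbolic.

As $m\neq0$, we can shift $B$ to set $f=\varphi=0$. Then \eqref{BI2} gives $k=0$ and $T_2h=\tfrac12\theta h$. Since $Q=mh\neq0$, it follows that $\ip{h}{a}\neq0$.

The operator $\tfrac12\theta-T_2$ is diagonalizable on $E_-$, and its kernel is at most a null line in $E_0$. A shift of $\psi$ puts $\varepsilon$ in that kernel, after which \eqref{BI2} gives $e=0$. A shift with $\omega\propto a$ sets $e_0=0$ and changes nothing else.

Under the scaling $(0,1,1,0)$, the data $a,h,m,T_2,\theta$ have weight $-1$, $T_1$ has weight $-\tfrac12$, and $b,\varepsilon$ have weight $-\tfrac32$. Combine it with the boost that gives $b$ and $\varepsilon$ weight $\tfrac12$ and $t$ weight $-\tfrac12$. This boost commutes with $T_2$. All data now have weight $-1$, so $U=0$, a contradiction.

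\subsubsection{The case $\theta=0$}

Now \eqref{BI1} says that $T_2$ vanishes on $E_+$, that $T_2t=T_2b=0$, and that $\ip{t}{b}=0$. The Jacobi identity $\rmd^2e^a=0$ adds the condition
\begin{equation}
a\wedge M_2e^a+b\wedge M_1e^a=0\ .
\end{equation}
The $e^a$ form a chiral spinor of $\SO(E)=\SO(3,3)$. On it, $M_i$ represents $T_i$, and wedging with a two-form is Clifford multiplication. Since $T_2a=T_1b=0$, the condition says that the three-vector
\begin{equation}\label{W}
W=a\cw T_2+b\cw T_1=a_1\cw(T_2+b\cw t)+a_2\cw(T_2-b\cw t)
\end{equation}
annihilates this spinor. Equivalently, $W$ is self-dual for a suitable orientation of $E$.

Decompose $\mathfrak{so}(E_-)=\mathfrak{sl}(2)\oplus\mathfrak{sl}(2)$. At least one of $a_1,a_2$ is non-zero, so self-duality implies that
\begin{equation}\label{half}
T_2=\pm\,b\cw t\quad\text{in at least one of the two $\mathfrak{sl}(2)$ factors.}
\end{equation}

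\paragraph{Null $t$.}
Consider the boost in the plane of $t$ and $*t$ that gives $t$ weight $1$. Subscripts will denote components of weight $\pm1$ and $0$, which are orthogonal in the positive product.

Since $T_2t=0$, we have $T_2=t\cw w+T_2^{(0)}$, where $T_2^{(0)}$ is a boost of the orthogonal plane. If non-zero, $T_2^{(0)}$ has a weight-$0$ component in both factors, whereas $b\cw t$ has weight $1$. So \eqref{half} forces $T_2^{(0)}=0$.

Hence $T_1$, $T_2$ and $W$ all have weight $1$. So does $X$, which is a component of $W$. Moreover $b_{-1}=0$, and then $k_{-1}=0$ by \eqref{BI2}. The tadpole $Q$ is invariant. Stationarity under the boost therefore reads
\begin{equation}
0=2\Sigma_1+2\Sigma_2+X+|b_1|^2+|k_1|^2+|\varphi_1|^2-|\varphi_{-1}|^2+|\varepsilon_1|^2-|\varepsilon_{-1}|^2\ .
\end{equation}
Subtracting this from the sum of \eqref{Rc} and \eqref{Rd} gives
\begin{equation}
6U=-|b_1|^2-|k_1|^2-2|\varphi_1|^2-2|\varepsilon_1|^2-|\varphi|^2_{\,0}-|\varepsilon|^2_{\,0}-2e^2-2e_0^2\leq0\ ,
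\end{equation}
where $|\cdot|_0$ is the norm of the weight-$0$ part. This is again a contradiction.

\paragraph{Non-null $t$.}
The stabilizer of $t$ in $\mathfrak{so}(E_-)$ projects isomorphically onto each factor. It contains both $T_2$ and the dual bivector $\star(b\cw t)$. Hence \eqref{half} gives
\begin{equation}
T_2=\pm\star(b\cw t)\ .
\end{equation}
If $b=0$, then $T_2$, $k$ and $X$ vanish, and \eqref{Rd} gives $U=0$.

If $b\neq0$ is null, then $T_2=b\cw t'$ for a non-null $t'$ orthogonal to $b$ and $t$. Shift $B$ to set $f=\varphi=0$, so that $k=0$ and $\ip{b}{\varepsilon}=0$. The image of $T_2$ is spanned by $b$ and $t'$, so a shift of $\psi$ makes $\varepsilon$ proportional to $t$. The scaling $(0,0,1,1)$ gives weight $0$ to $b,T_2$ and weight $-1$ to all other non-zero data. Combine it with the boost that fixes $t,t'$ and gives $b$ weight $-1$. All data then have weight $-1$, so $U=0$.

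The only remaining possibility is that $b$ and $t$ are both non-null. Then $T_2$ is the bivector of a non-degenerate plane, and its spin representative $M_2$ squares to a non-zero multiple of the identity. An invariant one-form with a component along the $e^a$ is therefore never closed. No non-zero combination of $u$ and $v$ is closed either, since $a$ and $b$ are independent. The absence of closed invariant one-forms means that $\mathfrak g=[\mathfrak g,\mathfrak g]$, as claimed.

\section{Conclusions}\label{sec:concl}

We have extended the $O6$ reduction of \cite{DL} to non-integrable torsion and general flux. The resulting $N=2$ theory has the gaugings \eqref{Theta} and the potential \eqref{U}. Integrable backgrounds can neither fix all moduli nor generate a cosmological constant. The torsion components $a$ and $b$ allow both, and the data \eqref{data} give fully stabilized de Sitter vacua. Eight supercharges and the Bianchi identities of the finite-mode ansatz are therefore no obstruction to metastable de Sitter vacua.

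These are not yet string vacua. We have not found a compact manifold with the torsion \eqref{data}, and we have not imposed flux quantization or established control over corrections. The examples have $n_++n_-\geq7$, so they are not group manifolds and do not contradict the conjecture of \cite{AHM} in its original setting.

In that setting we proved the conjecture for two sets of $O6/D6$ sources on every non-perfect Lie algebra. The perfect algebras remain open. The proof used the self-duality of \eqref{W}, which $N=2$ supersymmetry does not require. On twisted tori, Jacobi identities of this kind are relaxed by Kaluza-Klein monopoles \cite{VZ}. Backgrounds with such sources are a natural place to look for a ten-dimensional realization of \eqref{data}.

\appendix

\section{The scalar curvature}\label{app:R}

The scalar curvature of an SU(3)-structure is a universal quadratic form in the intrinsic torsion plus a divergence \cite{BV}. An SU(2)-structure defines an SU(3)-structure whose torsion is linear in $\rmd K^i$ and $\rmd\xi^x$. Hence $\int R$ is the integral of a universal quadratic form in the components of \eqref{torsion}. Constant O(2) transformations of the $K^i$ and $\SO(3)$ rotations of the $\xi^x$ do not change the metric, so we can average the form over them.

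Before the projection, write $\rmd K^i=\theta^iK^1\wedge K^2+t^i$. The torsion components are
\begin{equation}
\theta^i\ ,\qquad t^i_\parallel\ ,\qquad t^i_\perp\ ,\qquad
r_i^x=\tfrac12\epsilon_{xyz}\ip{\xi^z}{T_i\xi^y}\ ,\qquad(T_i\xi^x)_\perp\ .
\end{equation}
The only quadratic invariants of $\mathrm O(2)\times\SO(3)\times\mathrm{SU}(2)$ are their five norms and $t^i_\parallel\cdot r_i$. Four homogeneous examples, in which the divergence vanishes, fix the six coefficients:
\begin{itemize}
\item Torus bundles over $T^4$ have $-R=\tfrac12\sum_i|t^i|^2$.
\item For $\rmd e^a=u\wedge Me^a$ with $M$ traceless, $-R=\mathrm{tr}(M_{\rm sym}^2)=\sum_x|(T_2\xi^x)_\perp|^2$, independently of $r_2$.
\item For $\rmd v=\theta\,v\wedge u$ and $\rmd e^a=\tfrac14\theta\,u\wedge e^a$, one has $-R=\theta^2+4(\theta/4)^2=\tfrac54\theta^2$.
\item The Sasaki-Einstein structure on $S^5\times S^1$ has $\rmd u=2\sqrt2\,\xi^3$, $r_2^3=3$ and $R=20$. The coefficient of $t^i_\parallel\cdot r_i$ in $-R$ is therefore $-2\sqrt2$.
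\end{itemize}
With $t^1=b$ and $t^2=a$, this gives
\begin{equation}
-R=\tfrac12(|a|^2+|b|^2)+\Sigma_1+\Sigma_2+X
\end{equation}
under the integral. The cross term $X$ also appears in the M-theory reduction of \cite{Triendl}.

\section{The $N=2$ potential}\label{app:V}

For electric and magnetic gaugings, the $N=2$ potential is \cite{dWST,dWvZ}
\begin{equation}\label{VN2}
\begin{aligned}
V={}&\big(g_{i\bar\jmath}\,\mathsf k^i_M\mathsf k^{\bar\jmath}_N+4h_{uv}k^u_Mk^v_N\big)\bar L^ML^N\\
&+g^{i\bar\jmath}D_iL^MD_{\bar\jmath}\bar L^NP^x_MP^x_N-3|L^MP^x_M|^2\ .
\end{aligned}
\end{equation}
By \eqref{comm}, the shifts \eqref{shift} are translations of $s$ and $z$ in $\mathcal T(s,z)$, combined with conjugation by the generators $\st$. The boosts and the scalings \eqref{weights} likewise agree with the isometries of \eqref{M}. It is therefore enough to compare \eqref{VN2} with \eqref{U} at the base point $s=i$, $z=i\sqrt2\,\xi^3$.

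There the special K\"ahler metric is $\tfrac14(|\rmd s|^2+|\rmd z|^2)$. With the Kaluza-Klein vector normalized as in the metric, $L^M\Theta_M=\tfrac12\mathcal T$. For a generator $\Theta$, let $\Theta_\nc$ be its $4\times n_-$ block in an orthonormal basis, and let $\pi(\Theta)$ be its component in the quaternionic $\mathfrak{su}(2)\subset\mathfrak{so}(4)$. Then
\begin{equation}
h_{uv}k^uk^v=\tfrac12|\Theta_\nc|^2\ ,\qquad P=\pi(\Theta)\ .
\end{equation}
The relative normalization is fixed by $|P|^2=h_{uv}k^uk^v$ for the shift of $\gamma$, which follows from the metric and connection in \cite{DL}.

Write $\rho_j=\ip{\rho}{\xi^j}$, similarly for other vectors, and $r=\ip{\xi^2}{T_2\xi^1}$. For $\Theta=T_2+\theta\Delta+\st(\gamma,\mu,\rho,\chi)$ we find
\begin{equation}\label{ncpi}
\begin{aligned}
2|\Theta_\nc|^2&=\gamma^2+\mu^2+|\rho|^2+|\chi|^2+\theta^2+2\sum_{j=1,2}|(T_2\xi^j)_\perp|^2\ ,\\
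\pi(\Theta)&=\Big(\frac{\rho_1+\chi_2}{\sqrt2},\ \frac{\rho_2-\chi_1}{\sqrt2},\ \frac{\mu-\gamma}2+r\Big)\ .
\end{aligned}
\end{equation}
The other $\mathfrak{su}(2)$ factor corresponds to the opposite orientation of $\xi^1,\xi^2$.

Let $\zeta^A$ be an orthonormal anti-self-dual basis of $E_+$, and set
\begin{equation}
G=\Theta_0+i\Theta_S\ ,\qquad Z=(\Theta+i\tilde\Theta)(\xi^3)\ ,\qquad Z_A=(\Theta+i\tilde\Theta)(\zeta^A)\ .
\end{equation}
Then $\mathcal T=G+i\sqrt2\,Z$. Up to phases, its K\"ahler-covariant derivatives along the unit vectors in the directions $s$, $\xi^3$ and $\zeta^A$ are $\bar G+i\sqrt2\,\bar Z$, $\sqrt2\,G$ and $2Z_A$.

The vector multiplet Killing vectors contribute $\theta^2+2|D_2\xi^3|^2=\tfrac32\theta^2+2|T_2\xi^3|^2$ to $4V$. Expanding the other terms gives
\begin{equation}\label{exp}
\begin{aligned}
4V={}&\tfrac32\theta^2+2|T_2\xi^3|^2+2|G_\nc|^2\\
&+4|Z_\nc|^2-4|\pi(Z)|^2+4\sum_A|\pi(Z_A)|^2\\
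&+4\sqrt2\,\mathcal C_\nc-8\sqrt2\,\mathcal C_\pi\ .
\end{aligned}
\end{equation}
Here $\mathcal C=\Theta_S\cdot\Theta(\xi^3)-\Theta_0\cdot\tilde\Theta(\xi^3)$, evaluated on the parts indicated by the subscript.

By \eqref{ncpi}, the first line of \eqref{exp} equals $2\Sigma_2+|b|^2+|k|^2+|F|^2$, and the second equals $2\Sigma_1+|a|^2+|h|^2$. For the third, put $\alpha=\ip{a}{\xi^3}$, $\eta=\ip{h}{\xi^3}$ and $w=T_1\xi^3$. Then
\begin{equation}
\begin{aligned}
2\,\mathcal C_\nc&=\varphi\cdot w-e\eta-e_0\alpha\ ,\\
4\,\mathcal C_\pi&=2\,\varphi_\parallel\cdot w_\parallel+(m-e)\eta+(f-e_0)\alpha+2(\alpha r+b_2w_1-b_1w_2)\ .
\end{aligned}
\end{equation}
The third line is therefore
\begin{equation}
-2\sqrt2\,\big(m\eta+f\alpha+\ip{\varphi}{w}\big)-4\sqrt2\,(\alpha r+b_2w_1-b_1w_2)
=-2\sqrt2\,\ip{Q}{\xi^3}+2X\ .
\end{equation}
Adding the three lines gives $4V=2U$, in agreement with \eqref{U}.

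\end{document}
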